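\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ptl}{\partial}
\newcommand{\clb}{\overline{B}}
\newcommand{\escpr}[1]{\langle #1\rangle}
\DeclareMathOperator{\intt}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Concavity and existence in unbounded convex bodies]{A direct proof of concavity and generalized existence for the isoperimetric problem in unbounded convex bodies}
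\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study sets of least relative perimeter and prescribed volume in an unbounded convex body $C\subset\rr^{n+1}$ with arbitrary boundary. Leonardi, Ritor\'e and Vernadakis showed that, if $C$ has \emph{uniform geometry}, then the power $I_C^{(n+1)/n}$ of its isoperimetric profile is concave, and each value of $I_C$ is attained by a single connected set lying in $C$ or in one of its \emph{asymptotic cylinders}. We give a short self-contained proof of this theorem. Concavity is obtained first, by minimizing a functional involving the volume of a parallel shell among the compact subsets of one competitor. Existence, boundedness and connectedness then follow from one differential inequality. We use no regularity theory, no second variation formula, no smoothing of $C$, and no decomposition of minimizing sequences.
\end{abstract}

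\maketitle
\tableofcontents

\section{Introduction}

Let $C\subset\rr^{n+1}$, $n\ge 1$, be a \emph{convex body}, that is, a closed convex set with interior points. The \emph{relative perimeter} $P_C(E)$ of a set $E\subset C$ measures the part of its boundary lying in the interior of $C$. The \emph{relative isoperimetric problem} asks how small $P_C(E)$ can be when the volume $|E|$ is prescribed. The answer is recorded by the \emph{isoperimetric profile}
\[
I_C(v)=\inf\{P_C(E): E\subset C,\ |E|=v\},
\]
and a set attaining this infimum is called an \emph{isoperimetric region}.

When $C$ is unbounded, minimizing sequences may escape to infinity. The main result of Leonardi, Ritor\'e and Vernadakis \cite[Theorems~4.6 and~5.6]{LRV} describes what happens when $C$ has \emph{uniform geometry}, meaning that relative balls of some fixed radius have volumes bounded away from zero. The function $I_C^{(n+1)/n}$ is then concave, generalized isoperimetric regions exist for every volume, and each of them consists of one connected set, contained in $C$ or in a limit of translates of $C$. The purpose of this paper is to give a simpler proof of this result. It is stated in full as Theorem~\ref{thm:main}.

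\subsection{Historical background}

Concavity properties of isoperimetric profiles go back to Bavard and Pansu \cite{BP}. For a bounded convex body with smooth boundary, Sternberg and Zumbrun \cite{SZ} showed that $I_C$ is concave, and Kuwert \cite{Ku} that $I_C^{(n+1)/n}$ is concave; see also Bayle and Rosales \cite{BR}. These proofs apply the second variation formula to an isoperimetric region, and so depend on its regularity in the interior \cite{GMT} and at the boundary \cite{Gr}. E.~Milman \cite{Mi} removed the smoothness assumption on $C$ by approximation.

For unbounded bodies, the proof in \cite{LRV} begins by decomposing a minimizing sequence into finitely many pieces, in the spirit of Nardulli \cite{Na}. The body and all its asymptotic cylinders are then smoothed, and the second variation is computed on all the pieces at once. Continuity of the profile and uniform diameter estimates are needed to conclude and to remove the smoothing.

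The work closest to ours is that of Antonelli, Pasqualetto, Pozzetta and Semola \cite{APPS}, surveyed in \cite{Po}. They prove concavity, and deduce connectedness, in the much larger class of non-collapsed $\mathrm{RCD}(0,N)$ spaces with a lower bound on the volume of unit balls. They replace the second variation by a comparison for the sets parallel to an isoperimetric region, and so avoid the smoothness theory. Their proof rests on a mass decomposition theorem \cite{ANP}, on the topological regularity of isoperimetric regions \cite{APP}, on the Laplacian bounds of Mondino and Semola \cite{MS}, and on the localization technique. Earlier, Antonelli, Bru\`e, Fogagnolo and Pozzetta \cite{ABFP} had proved concavity of the profile of smooth non-collapsed manifolds with non-negative Ricci curvature before any existence result, by applying the second variation to a penalized perimeter.

We borrow several ideas. The use of parallel sets is that of Heintze and Karcher \cite{HK}, Gromov \cite[Appendix~C]{Gro} and \cite{APPS}. Testing a non-smooth minimizer with a smooth touching hypersurface is the viscosity method of Caffarelli and C\'ordoba \cite{CC}. The volume of a parallel shell has been studied as a non-local perimeter in \cite{CMP,CDNV}, and the determinant that appears in our Lemma~\ref{lem:parallel} is, for smooth sets, the outer part of the non-local curvature of \cite{CMP}. The relation between this functional and the perimeter is treated in general in \cite{ADG}. Minimization among the subsets of a given set was used in isoperimetric comparison by Kleiner \cite{Kl}. Finally, the principle that strict subadditivity prevents splitting is due to Lions \cite{Li}.

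\subsection{Outline of contents}

In Section~\ref{sec:prelim} we fix the notation, state the classical results that will be used, and check that $I_C$ is non-decreasing. We also introduce the functional $p_r(A)=|A_r\setminus A|/r$, where $A_r$ is the $r$-neighborhood of $A$ in $C$.

In Section~\ref{sec:concavity} we prove that $I_C^{(n+1)/n}$ is concave for every unbounded convex body. The argument rests on two observations. The first is that an upper bound for the curvature of a set only requires the set to be minimal with respect to \emph{removing} mass. We may therefore minimize among the subsets of one bounded competitor, and nothing escapes to infinity. The second is that, with $p_r$ in place of the perimeter, the variation takes place at distance $r$ from the minimizer. There the distance function is twice differentiable almost everywhere, and it suffices to look at interior points of $C$. Neither the boundary of the minimizer nor that of $C$ has to be examined.

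In Section~\ref{sec:existence} we deduce the rest of the theorem. Concavity gives a differential inequality for the volume of the slices of a nearly optimal set. Applied to the coordinate functions, it shows that such a set lies almost entirely in a cube of fixed size, and this yields existence and boundedness. Uniform geometry is used only to ensure that $I_C>0$.

No result of \cite{LRV}, and no earlier concavity or existence theorem, is used in the proofs.

\section{Convex bodies and sets of finite perimeter}
\label{sec:prelim}

\subsection{Convex bodies and distance functions}
\label{sub:convex}

We write $\intt C$ for the interior of $C$ and $d(x,A)$ for the distance from $x$ to $A$, and we set $\clb_C(x,r)=C\cap\clb(x,r)$. If $C$ is an unbounded convex body, there is a unit vector $e$ such that $C+te\subset C$ for all $t\ge 0$; in particular $|C|=\infty$. Such a body has \emph{uniform geometry} if, for some $r_0>0$,
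\begin{equation}
\label{eq:uniform}
b_0:=\inf_{x\in C}|\clb_C(x,r_0)|>0.
\end{equation}

Closed convex sets $C_i$ containing the origin \emph{converge locally} to a closed convex set $K$ if $C_i\cap\clb(0,R)\to K\cap\clb(0,R)$ in Hausdorff distance for every $R>0$. By Blaschke's selection theorem \cite[\S1.8]{Sch}, every such sequence has a locally convergent subsequence. If $C_i\to K$ locally, then for large $i$ any given compact subset of $\intt K$ lies in $\intt C_i$, and any given point outside $K$ lies outside $C_i$. In particular $\chi_{C_i}\to\chi_K$ almost everywhere. An \emph{asymptotic cylinder} of $C$ is a local limit of $-x_i+C$, where $x_i\in C$ and $|x_i|\to\infty$. The family of all asymptotic cylinders is denoted by $\K(C)$.

We shall use the following two classical results.

\smallskip
\noindent\emph{Alexandrov's theorem} \cite[Theorem~14.25]{Vi}. Let $u$ be a convex function on $\rr^{n+1}$. At almost every point, the gradient $\nabla u$, restricted to the set of full measure where it exists, is differentiable. Its differential is symmetric, and $u$ has a second order Taylor expansion with this differential as Hessian.

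\smallskip
\noindent\emph{The area formula} \cite[3.1.8 and 3.2.5]{Fe}. If a map $T$ with values in $\rr^{n+1}$ is injective on a measurable set $G\subset\rr^{n+1}$ and approximately differentiable at each point of $G$, then $|T(G)|=\int_G|\det DT|$.
\smallskip

Let $A$ be a non-empty compact set and $d=d(\cdot,A)$. The function $|x|^2-d(x)^2=\max_{a\in A}(2\escpr{x,a}-|a|^2)$ is convex. Hence the conclusion of Alexandrov's theorem holds for $d$ at almost every $x\notin A$; we call these points \emph{regular}. At a regular point put $\rho=d(x)$, $\nu=\nabla d(x)$ and $M=\nabla^2d(x)$. Then $|\nu|=1$, the point $y=x-\rho\nu$ is the only point of $A$ nearest to $x$, and $d(x-s\nu)=\rho-s$ for $0\le s\le\rho$. Differentiating $|\nabla d|^2=1$ gives $M\nu=0$. Since $d\le|\cdot-y|$ with equality at $x$, the eigenvalues $k_1,\ldots,k_n$ of $M$ on $\nu^\perp$ are at most $1/\rho$. Therefore
\begin{equation}
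\label{eq:j}
j_x(s):=\det(\mathrm{Id}-sM)^{1/n}=\prod_{i=1}^n(1-sk_i)^{1/n}\quad\text{is concave on }[0,\rho],
\end{equation}
being a geometric mean of non-negative affine functions.

\subsection{Perimeter and parallel sets}

For a measurable set $E\subset C$ we have by definition $P_C(E)=|D\chi_E|(\intt C)$. From the theory of $BV$ functions \cite[Chapter~3]{AFP} we need only lower semicontinuity, local compactness, the coarea formula, the rule for the product with a Lipschitz function, and the inequality $P_C(E)\le\hh^n(\ptl E\cap\intt C)$. The next lemma is a version of the usual approximation by smooth sets.

\begin{lemma}
\label{lem:approx}
Let $C$ be a convex body, let $F\subset C$ have finite volume and finite relative perimeter, and let $\eps>0$. Then there is a compact set $U\subset\rr^{n+1}$, bounded by a smooth hypersurface, such that
\[
|(U\cap C)\triangle F|<\eps,\qquad \hh^n(\ptl U\cap C)<P_C(F)+\eps.
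\]
\end{lemma}

\begin{proof}
Assume that $0\in\intt C$. For $\la>1$ the set $C$ is at positive distance from the complement of $\la C$. So the convolution $u$ of $\chi_{\la F}$ with a mollifier of small support satisfies $\int_C|\nabla u|\le P_{\la C}(\la F)=\la^nP_C(F)$. Put $L=(P_C(F)+\eps)/\eps$. Taking $\la$ close to $1$, shrinking the support of the mollifier, and multiplying by a cut-off function with small gradient, we obtain a smooth, compactly supported $u:\rr^{n+1}\to[0,1]$ with
\[
\int_C|\nabla u|+L\int_C|u-\chi_F|<P_C(F)+\eps.
\]
By the coarea formula and Fubini's theorem, the left-hand side equals
\[
\int_0^1\Big(\hh^n(\{u=t\}\cap C)+L\,\big|(\{u\ge t\}\cap C)\triangle F\big|\Big)\,dt.
\]
By Sard's theorem the integrand is less than $P_C(F)+\eps$ at some regular value $t\in(0,1)$. Take $U=\{u\ge t\}$.
\end{proof}

\begin{lemma}
\label{lem:monotone}
The isoperimetric profile of an unbounded convex body $C$ is non-decreasing.
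\end{lemma}

\begin{proof}
Let $F\subset C$ have finite perimeter and $0<v<|F|<\infty$. Take $U$ as in Lemma~\ref{lem:approx}, with $\eps<|F|-v$, and $e$ as in \S\ref{sub:convex}. Choose $t$ so that $E=U\cap C\cap\{\escpr{x,e}\le t\}$ has volume $v$. Then $\ptl E\cap\intt C$ is covered by $\ptl U\cap C\cap\{\escpr{x,e}\le t\}$ and by the slice $S=\intt U\cap C\cap\{\escpr{x,e}=t\}$. The half-line with direction $e$ starting at a point of $S$ stays in $C$ and must leave $U$. Thus $S$ is contained in the orthogonal projection of $\ptl U\cap C\cap\{\escpr{x,e}>t\}$. Projections do not increase $\hh^n$, so
\[
I_C(v)\le P_C(E)\le\hh^n(\ptl U\cap C)<P_C(F)+\eps.
\]
Let $\eps\to0$ and take the infimum over sets $F$ of a given volume.
\end{proof}

For a compact set $A\subset C$, $t\ge0$ and $r>0$, we define
\[
A_t=\{x\in C: d(x,A)\le t\},\qquad p_r(A)=\frac{|A_r\setminus A|}{r}.
\]
The distance to $A$ has unit gradient almost everywhere outside $A$, so the coarea formula gives
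\begin{equation}
\label{eq:coarea}
|A_t|=|A|+\int_0^tP_C(A_s)\,ds.
\end{equation}
When $C$ is unbounded, this and Lemma~\ref{lem:monotone} imply
\begin{equation}
\label{eq:lower}
p_r(A)\ge I_C(|A|).
\end{equation}
In the opposite direction, let $U$ be as in Lemma~\ref{lem:approx} and $E=U\cap C$. Each point of $E_r\setminus E$ lies on an outer normal segment of length $r$ issuing from a point of $\ptl U$ within distance $r$ of $C$. Hence $p_r(E)\le(1+O(r))\,\hh^n(\{y\in\ptl U:d(y,C)\le r\})$. Since $C$ is closed,
\begin{equation}
\label{eq:upper}
\limsup_{r\to0}p_r(U\cap C)\le\hh^n(\ptl U\cap C).
\end{equation}

\section{Concavity of the profile}
\label{sec:concavity}

\subsection{A comparison for parallel sets}

Hypothesis \eqref{eq:inward} below is a weak way of saying that the mean of the principal curvatures of $\ptl A$ is at most $\kappa$. The conclusion is the corresponding Heintze--Karcher inequality.

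\begin{lemma}
\label{lem:parallel}
Let $C$ be a convex body, $A\subset C$ a non-empty compact set, $r>0$ and $\kappa\ge0$. Assume that, for each $\la>(1+\kappa r)^n$, the inequality
\begin{equation}
\label{eq:inward}
|A_r\setminus A'_r|\le\la\,|A\setminus A'|
\end{equation}
holds for all compact $A'\subset A$ such that $|A\setminus A'|$ is zero or sufficiently small. Then, for $0\le s\le t$, $t\ge r$ and $\tau>0$,
\begin{equation}
\label{eq:HK}
\frac{|A_{t+\tau}\setminus A_t|}{(1+\kappa t)^n}\le\frac{|A_{s+\tau}\setminus A_s|}{(1+\kappa s)^n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $d=d(\cdot,A)$. Fix a regular point $x\in\intt C$ with $\rho=d(x)>r$, and let $\nu$, $M$, $y$, $k_i$ and $j_x$ be as in \S\ref{sub:convex}. By convexity, the segment $[x,y)$ is contained in $\intt C$. In the first two steps we prove that
\begin{equation}
\label{eq:EL}
j_x(\rho-r)\le(1+\kappa r)\,j_x(\rho).
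\end{equation}

\emph{Step one (a test hypersurface).} Fix $\eps>0$ and put $M_\eps=M-\eps\,\mathrm{Id}$ on $\nu^\perp$. Let $\Sigma$ be the piece of paraboloid parameterized by
\[
\sigma(h)=x+h-\tfrac12\escpr{M_\eps h,h}\,\nu,\qquad h\in\nu^\perp,\quad|h|\le\eta.
\]
The Taylor expansion of $d$ gives $d(\sigma(h))=\rho+\frac\eps2|h|^2+o(|h|^2)$. We fix $\eta>0$ so small that $d>\rho$ on $\Sigma\setminus\{x\}$. Then
\begin{equation}
\label{eq:touch}
|a-z|\ge\rho\quad\text{for }(a,z)\in A\times\Sigma,\ \text{with equality only at }(y,x).
\end{equation}
The vector $N(h)=(\nu+M_\eps h)/|\nu+M_\eps h|$ is a unit normal to $\Sigma$. For $0\le s\le\rho$, the Jacobian of the map $\Phi(h,s)=\sigma(h)-sN(h)$ at $(0,s)$ is
\[
J_\eps(s)=\prod_{i=1}^n\big(1-s(k_i-\eps)\big)>0.
\]
So $\Phi$ is a diffeomorphism near $(0,\rho)$, and also near $(0,\rho-r)$.

\emph{Step two (removing a cap).} For small $\delta>0$ define
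\begin{align*}
A'&=\{a\in A: d(a,\Sigma)\ge\rho+\delta\},\\
W&=\{(h,s): |h|\le\eta,\ \rho\le s<\rho+\delta,\ \Phi(h,s)\in A\}.
\end{align*}
By \eqref{eq:touch} and compactness, the pairs $(a,z)\in A\times\Sigma$ with $|a-z|<\rho+\delta$ tend uniformly to $(y,x)$ as $\delta\to0$. This has two consequences. First, $W$ shrinks to the point $(0,\rho)$. Second, if $\delta$ is small and $a\in A\setminus A'$, a point $\sigma(h)$ of $\Sigma$ nearest to $a$ has $|h|<\eta$. The vector $a-\sigma(h)$ is then normal to $\Sigma$ and close to $-\rho\nu$, so that $a\in\Phi(W)$. Clearly $\Phi(W)\subset A\setminus A'$. Hence $A\setminus A'=\Phi(W)$ and, as $\delta\to0$,
\begin{equation}
\label{eq:cap}
|A\setminus A'|=\big(J_\eps(\rho)+o(1)\big)\,|W|.
\end{equation}

Now let $(h,s)\in W$ and $w=\Phi(h,s-r)$. For small $\delta$ the point $w$ lies in $C$, because it is close to $x-(\rho-r)\nu\in\intt C$. It is at distance $r$ from $\Phi(h,s)\in A$, so $w\in A_r$. Moreover $d(w,\Sigma)\le s-r<\rho+\delta-r$, so $d(w,A')>r$. Thus $w\in A_r\setminus A'_r$, and
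\begin{equation}
\label{eq:lost}
|A_r\setminus A'_r|\ge\big(J_\eps(\rho-r)+o(1)\big)\,|W|.
\end{equation}

We check that $|W|>0$. The point $x-(\rho-r+\delta/2)\nu$ belongs to $\intt C$. Its distance to $A$ is $r-\delta/2$, and its distance to $A'$ is at least $r+\delta/2$. So $A_r\setminus A'_r$ has interior points, and \eqref{eq:inward} forces $|A\setminus A'|>0$, hence $|W|>0$.

We may therefore insert \eqref{eq:cap} and \eqref{eq:lost} in \eqref{eq:inward}, divide by $|W|$, and let $\delta\to0$. This gives $J_\eps(\rho-r)\le\la J_\eps(\rho)$ for every $\la>(1+\kappa r)^n$. Letting $\eps\to0$ we obtain \eqref{eq:EL}.

\emph{Step three (integration).} Since $j_x$ is concave and $j_x(0)=1$, inequality \eqref{eq:EL} yields
\[
\frac r\rho+\Big(1-\frac r\rho\Big)j_x(\rho)\le j_x(\rho-r)\le(1+\kappa r)\,j_x(\rho),
\]
that is, $j_x(\rho)\ge1/(1+\kappa\rho)$. Using concavity once more,
\begin{equation}
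\label{eq:jlower}
j_x(\xi)\ge1-\frac{\kappa\xi}{1+\kappa\rho}\qquad\text{for }0\le\xi\le\rho.
\end{equation}

Let $G$ be the set of regular points of $\intt C$ lying in $A_{t+\tau}\setminus A_t$; it has full measure in this shell. The map $T(x)=x-(t-s)\nabla d(x)$ sends $G$ into $A_{s+\tau}\setminus A_s$. It is injective on $G$. Indeed, by the triangle inequality any point of $A$ nearest to $T(x)$ is also nearest to $x$, and so equals $y$. Thus $T(x)$ determines $y$, and with it the point $x$, which lies on the ray from $y$ through $T(x)$ at distance $t-s$ beyond $T(x)$. Since $\rho>t$ on $G$, we get from \eqref{eq:j} and \eqref{eq:jlower}
\[
\det DT(x)=j_x(t-s)^n\ge\Big(1-\frac{\kappa(t-s)}{1+\kappa t}\Big)^n=\Big(\frac{1+\kappa s}{1+\kappa t}\Big)^n.
\]
The area formula now gives \eqref{eq:HK}.
\end{proof}

\subsection{Proof of the concavity}

\begin{theorem}
\label{thm:concave}
Let $C\subset\rr^{n+1}$ be an unbounded convex body. Then $Y_C:=I_C^{(n+1)/n}$ is concave on $[0,\infty)$. In particular, $I_C$ is continuous on $(0,\infty)$ and
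\begin{equation}
\label{eq:scaling}
I_C(\mu v)\ge\mu^{n/(n+1)}I_C(v)\qquad\text{for }v>0,\ 0\le\mu\le1.
\end{equation}
\end{theorem}

\begin{proof}
Fix $0<v_0<v_1$, and let $\ell$ be the affine function that agrees with $Y_C$ at $v_0$ and $v_1$. Its slope $b$ is non-negative by Lemma~\ref{lem:monotone}. For $r>0$ and compact $A\subset C$ set
\[
\F_r(A)=p_r(A)^{(n+1)/n}-\ell(|A|).
\]
We claim that
\begin{equation}
\label{eq:claim}
\F_r(E)\ge0\quad\text{for every compact }E\subset C\text{ with }|E|\ge v_0\text{ and }|E_r|<v_1.
\end{equation}

\emph{Step one (minimizing among subsets).} Fix such a set $E$. The compact subsets of $E$ form a compact space for the Hausdorff distance. On this space $|A|$ is upper semicontinuous, and $|A_r|$ is lower semicontinuous because $|A_t|$ is continuous in $t$ by \eqref{eq:coarea}. As $b\ge0$, the functional $\F_r$ is lower semicontinuous. It therefore has a minimizer $A$ among the compact subsets of $E$ of volume at least $v_0$. It is enough to show that $\F_r(A)\ge0$. If $|A|=v_0$ this follows from \eqref{eq:lower}, so we assume $|A|>v_0$.

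Put $p=p_r(A)$. This number is positive, since $\intt C$ is connected and unbounded and so meets the open set $\{0<d(\cdot,A)<r\}$. Define $\kappa\ge0$ by
\[
b=(n+1)\,\kappa\,p^{1/n}.
\]
If $A'\subset A$ is compact and $\omega=|A\setminus A'|$ is small, then $\F_r(A')\ge\F_r(A)$, which means that
\[
p_r(A')\ge\big(p^{(n+1)/n}-b\,\omega\big)^{n/(n+1)}=p-\big(n\kappa+o(1)\big)\,\omega\qquad\text{as }\omega\to0.
\]
Consequently
\[
|A_r\setminus A'_r|=\omega+r\big(p-p_r(A')\big)\le\big(1+n\kappa r+o(1)\big)\,\omega.
\]
Since $1+n\kappa r\le(1+\kappa r)^n$, the set $A$ satisfies the hypothesis of Lemma~\ref{lem:parallel}.

\emph{Step two (moving outwards).} Let $V(t)=|A_t|$. By \eqref{eq:coarea}, $V$ is locally absolutely continuous and $V'(t)=P_C(A_t)$ for almost every $t$. Take such a value $t>r$, and put $q=V'(t)/(1+\kappa t)^n$. Dividing \eqref{eq:HK} by $\tau$ and letting $\tau\to0$ we get
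\[
V'(s)\ge q\,(1+\kappa s)^n\qquad\text{for almost every }s\in(0,t).
\]
Integration over $(0,r)$ gives $p\ge q$. Integration over $(0,t)$ gives
\[
(n+1)\,\kappa\,\big(V(t)-|A|\big)\ge q\,\big((1+\kappa t)^{n+1}-1\big).
\]
Hence
\begin{align*}
Y_C(V(t))\le V'(t)^{(n+1)/n}&=q^{(n+1)/n}(1+\kappa t)^{n+1}\\
&\le q^{(n+1)/n}+(n+1)\,\kappa\,q^{1/n}\big(V(t)-|A|\big)\\
&\le p^{(n+1)/n}+b\,\big(V(t)-|A|\big)=\F_r(A)+\ell(V(t)).
\end{align*}
The function $V$ is continuous, non-decreasing and unbounded, and $V(r)\le|E_r|<v_1$. So we can choose the values $t$ in such a way that $V(t)$ decreases to $v_1$. Since $Y_C$ is non-decreasing, we obtain $Y_C(v_1)\le\F_r(A)+\ell(v_1)$. Thus $\F_r(A)\ge0$, and \eqref{eq:claim} is proved.

\emph{Step three (conclusion).} Let $F\subset C$ have finite perimeter and volume $v\in(v_0,v_1)$, and take $U$ as in Lemma~\ref{lem:approx}. If $\eps$ and then $r$ are small, \eqref{eq:claim} applies to $E=U\cap C$. Letting $r\to0$ and using \eqref{eq:upper}, we find $(P_C(F)+\eps)^{(n+1)/n}\ge\ell(|U\cap C|)$. Letting $\eps\to0$ and taking the infimum over $F$ gives $Y_C(v)\ge\ell(v)$.

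So $Y_C$ is concave on $(0,\infty)$. Since $Y_C\ge0=Y_C(0)$, it is concave on $[0,\infty)$. In particular $Y_C(\mu v)\ge\mu Y_C(v)$, which is \eqref{eq:scaling}.
\end{proof}

\begin{remark}
It follows that $I_C$ is strictly concave up to the first volume, if there is one, at which it attains its supremum, and is constant from there on. The second regime does occur, for instance in a half-strip, so strict concavity cannot be asserted on the whole half-line. What is needed below is \eqref{eq:scaling}.
\end{remark}

\section{Generalized isoperimetric regions}
\label{sec:existence}

\subsection{Preliminary results}

\begin{lemma}
\label{lem:basic}
Let $C\subset\rr^{n+1}$ be an unbounded convex body.
\begin{enumerate}
\item[(i)] If $K\in\K(C)$ and $F\subset K$ has finite volume, then $P_K(F)\ge I_C(|F|)$.
\item[(ii)] If $C$ has uniform geometry, then $I_C(v)>0$ for all $v>0$.
\end{enumerate}
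\end{lemma}

\begin{proof}
To prove (i) we may assume $|F|>0$, so that $K$ is a convex body, and $P_K(F)<\infty$. Let $C_i=-x_i+C$ converge locally to $K$, and apply Lemma~\ref{lem:approx} in $K$ with $\eps<|F|$. For large $i$ we have $|U\cap C_i|>|F|-\eps$, and so
\[
I_C(|F|-\eps)\le P_{C_i}(U\cap C_i)\le\hh^n(\ptl U\cap C_i).
\]
Since $\limsup_i\chi_{C_i}\le\chi_K$ pointwise, the upper limit of the right-hand side is at most $\hh^n(\ptl U\cap K)<P_K(F)+\eps$. Let $\eps\to0$ and use the continuity of $I_C$.

For (ii), let $r_0$ and $b_0$ be as in \eqref{eq:uniform}, and let $F\subset C$ have finite perimeter and volume $b_0/3$. For small $\eps$, the set $E=U\cap C$ given by Lemma~\ref{lem:approx} satisfies $b_0/4<|E|<b_0/2$. If $x\in E$ and $x+h\in C\setminus E$, then the segment $[x,x+h]$ meets $\ptl U\cap C$. For fixed $h$, the set of such points $x$ therefore has volume at most $|h|\,\hh^n(\ptl U\cap C)$. Integrating over $|h|\le r_0$,
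\[
\frac{b_0^2}{8}\le\int_E|\clb_C(x,r_0)\setminus E|\,dx\le r_0\,|B(0,r_0)|\,\big(P_C(F)+\eps\big).
\]
Hence $I_C(b_0/3)\ge b_0^2/(8r_0|B(0,r_0)|)>0$. The claim follows from Lemma~\ref{lem:monotone} and \eqref{eq:scaling}.
\end{proof}

Let $E^j\subset K^j$ be finitely many sets of total volume $v>0$, with $K^j\in\{C\}\cup\K(C)$. Lemma~\ref{lem:basic}(i) and \eqref{eq:scaling} give
\begin{equation}
\label{eq:split}
\sum_jP_{K^j}(E^j)\ge I_C(v)\sum_j\Big(\frac{|E^j|}{v}\Big)^{n/(n+1)}.
\end{equation}
The last sum is at least $1$, with equality only if all the sets but one are null. For two sets, its excess over $1$ is given by the function
\[
g(\mu)=\mu^{n/(n+1)}+(1-\mu)^{n/(n+1)}-1,\qquad0\le\mu\le1.
\]
This function is strictly concave, symmetric about $1/2$, and asymptotic to $\mu^{n/(n+1)}$ as $\mu\to0$. So there is a constant $c_n$ such that
\[
\Gamma(\mu):=\int_0^\mu\frac{ds}{g(s)}\le c_n\,\mu^{1/(n+1)}\qquad\text{for }0\le\mu\le1.
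\]

The next lemma is the slicing argument commonly used to bound isoperimetric regions, as in \cite[Chapters~3 and~5]{LRV}. Thanks to \eqref{eq:split}, it also applies to sets that are only nearly optimal.

\begin{lemma}[Concentration]
\label{lem:conc}
Let $C$ be a convex body of uniform geometry, $v>0$, and $D=4c_nv/I_C(v)$. Let $K\in\{C\}\cup\K(C)$, and let $F\subset K$ satisfy $|F|=v$ and $P_K(F)\le(1+\eps)I_C(v)$ for some $\eps\ge0$.
\begin{enumerate}
\item[(i)] Let $f:\rr^{n+1}\to\rr$ be $1$-Lipschitz and $m(t)=|F\cap\{f\le t\}|/v$. If $g(m(t))>2\eps$ for all $t\in(t_1,t_2)$, then $t_2-t_1\le D\,m(t_2)^{1/(n+1)}$.
\item[(ii)] If $0\le\delta<1/2$ and $g(\delta)\ge2\eps$, then there is a closed cube $Q$ of side $D$ such that $|F\setminus Q|\le2(n+1)\,\delta v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ be a point of differentiability of the monotone function $m$. For $\tau>0$ put $\varphi=\min\{1,(f-t)_+/\tau\}$. By the product rule, the total variations of $\varphi\chi_F$ and $(1-\varphi)\chi_F$ in $\intt K$ add up to at most
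\[
P_K(F)+2\int_F|\nabla\varphi|\le P_K(F)+2v\,\frac{m(t+\tau)-m(t)}{\tau}.
\]
Letting $\tau\to0$, lower semicontinuity gives
\[
P_K(F\cap\{f>t\})+P_K(F\cap\{f\le t\})\le(1+\eps)I_C(v)+2v\,m'(t).
\]
By \eqref{eq:split} the left-hand side is at least $(1+g(m(t)))I_C(v)$. Thus
\[
2v\,m'(t)\ge I_C(v)\,\big(g(m(t))-\eps\big).
\]
Under the assumption in (i), it follows that $(\Gamma\circ m)'\ge I_C(v)/(4v)$ almost everywhere in $(t_1,t_2)$. As $\Gamma\circ m$ is non-negative and non-decreasing, $(t_2-t_1)I_C(v)/(4v)\le\Gamma(m(t_2))$. This proves (i).

For (ii), let $f$ be a coordinate function, so that $m$ is continuous. On the interval $\{\delta<m<1-\delta\}$ we have $g(m)>2\eps$, so this interval has length at most $D$ by (i). Hence the part of $F$ outside some slab of width $D$ has volume at most $2\delta v$. Intersect the $n+1$ slabs obtained in this way.
\end{proof}

\subsection{Proof of the main result}

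Following \cite{LRV}, a \emph{generalized isoperimetric region} of volume $v$ in $C$ is a finite family of sets $E^j\subset K^j$, $0\le j\le k$, with $K^0=C$ and $K^j\in\K(C)$ for $j\ge1$, which has total volume $v$ and minimizes $\sum_jP_{K^j}(F^j)$ among all families $F^j\subset K^j$ of total volume $v$. A \emph{minimizing sequence} for volume $v$ consists of sets $F_i\subset C$ with $|F_i|=v$ and $P_C(F_i)\to I_C(v)$. A set $E\subset K$ is \emph{indecomposable} if it has no partition into two sets of positive volume whose relative perimeters add up to $P_K(E)$. Without loss of generality we assume that $0\in C$.

\begin{theorem}
\label{thm:main}
Let $C\subset\rr^{n+1}$ be an unbounded convex body of uniform geometry. Then $I_C^{(n+1)/n}$ is concave, and positive on $(0,\infty)$. Moreover, the following hold for every $v>0$.
\begin{enumerate}
\item[(i)] Let $\{F_i\}$ be a minimizing sequence for volume $v$. After passing to a subsequence, there are points $x_i\in C$, either all equal to $0$ or divergent, a convex body $K\in\{C\}\cup\K(C)$ and a set $E\subset K$, such that $-x_i+C\to K$ locally, $-x_i+F_i\to E$ in $L^1(\rr^{n+1})$, and
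\begin{equation}
\label{eq:main}
|E|=v,\qquad P_K(E)=I_K(v)=I_C(v).
\end{equation}
In particular, generalized isoperimetric regions of volume $v$ exist.
\item[(ii)] Every generalized isoperimetric region of volume $v$ has exactly one member $E\subset K$ of positive volume, and this member satisfies \eqref{eq:main}. It is indecomposable, and it coincides up to a null set with a compact connected set of diameter at most $4c_n\sqrt{n+1}\,v/I_C(v)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is Theorem~\ref{thm:concave} together with Lemma~\ref{lem:basic}(ii). Let $D$ be as in Lemma~\ref{lem:conc}.

\emph{Step one (existence).} Apply Lemma~\ref{lem:conc}(ii) to the sets $F_i$, with $\eps$ and $\delta$ tending to $0$. We obtain cubes $Q_i$ of side $D$ such that $|F_i\setminus Q_i|\to0$; in particular $Q_i$ meets $C$ for large $i$. If a subsequence of the cubes stays in a bounded set, we pass to it and put $x_i=0$. Otherwise we choose $x_i\in Q_i\cap C$, and this sequence diverges. In both cases, along a subsequence, $C_i=-x_i+C$ converges locally to some $K\in\{C\}\cup\K(C)$, and there is a ball $B$ such that the sets $E_i=-x_i+F_i$ satisfy $|E_i\setminus B|\to0$. Then $|K\cap B|=\lim_i|C_i\cap B|\ge v$, so $K$ is a convex body.

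Each compact subset of $\intt K$ lies in $\intt C_i$ for large $i$. By local compactness and lower semicontinuity in $BV$, a subsequence of $\chi_{E_i}$ converges almost everywhere in $\intt K$ to $\chi_E$, for some $E\subset K$ with $P_K(E)\le I_C(v)$. Outside $K$ the functions $\chi_{E_i}$ converge pointwise to $0$. Since $|E_i\setminus B|\to0$, dominated convergence shows that $E_i\to E$ in $L^1(\rr^{n+1})$. So $|E|=v$, and Lemma~\ref{lem:basic}(i) gives
\begin{equation}
\label{eq:chain}
I_C(v)\le I_K(v)\le P_K(E)\le I_C(v).
\end{equation}
This proves \eqref{eq:main}. By \eqref{eq:split}, the set $E$ is a generalized isoperimetric region, if we add $E^0=\emptyset$ when $K\neq C$.

\emph{Step two (a single piece).} Let $E^0,\ldots,E^k$ be any generalized isoperimetric region of volume $v$. Comparison with the families $(F,\emptyset,\ldots,\emptyset)$ shows that $\sum_jP_{K^j}(E^j)\le I_C(v)$. By \eqref{eq:split}, only one member $E\subset K$ has positive volume. It satisfies \eqref{eq:chain}, and hence \eqref{eq:main}. Applying \eqref{eq:split} to the two parts of a partition of $E$, we see that $E$ is indecomposable.

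\emph{Step three (boundedness and connectedness).} Let $Z\subset K$ be the closed set of points $x$ such that $|E\cap B(x,t)|>0$ for all $t>0$. Then $|E\setminus Z|=0$. By Lemma~\ref{lem:conc}(ii) with $\eps=\delta=0$, the set $Z$ is contained in a cube of side $D$. For $x\in Z$, Lemma~\ref{lem:conc}(i) with $\eps=0$ and $f=|\cdot-x|$ gives
\[
|E\cap B(x,t)|\ge v\,(t/D)^{n+1}\qquad\text{for all small }t>0.
\]
Thus $|Z\setminus E|=0$ by Lebesgue's density theorem. Finally, suppose that $Z$ is the union of two disjoint non-empty compact sets. Both have positive volume, by the definition of $Z$. They are at positive distance from each other, so their relative perimeters add up to $P_K(E)$. This contradicts indecomposability, and so $Z$ is connected.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem~5.6]{LRV}. It also gives the decomposition of minimizing sequences in \cite[Theorem~4.6]{LRV}, with one asymptotic cylinder. In the notation used there, take $\ell=1$ and $F_i^0=F_i$. If $x_i=0$, put $E^0=E$ and $E^1=F_i^1=\emptyset$, with $K^1$ any asymptotic cylinder. If $x_i$ diverges, put $E^0=\emptyset$, $E^1=E$, $F_i^1=F_i$, $x_i^1=x_i$ and $K^1=K$. By the proof of Lemma~\ref{lem:basic}(ii), the diameter bound can be expressed in terms of $n$, $v$, $r_0$ and $b_0$ only, as in \cite[Lemma~5.5]{LRV}.
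\end{remark}

\begin{remark}
Interior regularity \cite{GMT}, which was not used above, provides an open representative of $E$ whose boundary in $\intt K$ is smooth outside an $\hh^n$-null set. This representative is connected as well. Indeed, a smooth boundary point lies in the closure of only one component, so the relative perimeter is additive over the components, and $E$ is indecomposable.
\end{remark}

\end{document}
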